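\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\newcommand{\loc}{\mathrm{loc}}

\title[A localized rescaling principle]{A localized rescaling principle for quasiregular curves with sharp growth}
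\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a rescaling principle for quasiregular curves which controls both the position and the growth of the limit. If a concentrating sequence of maps into a closed manifold places a definite fraction of its energy on a set $S$ in the limit, then suitable rescalings converge to a quasiregular curve with positive energy over $S$. This curve is either entire and of lower order at most $n$, or defined on the cylinder $\R^n\setminus\{0\}$ and of order at most one there. Examples show that the second alternative cannot be dropped and that lower order cannot be replaced by order.

The form need not be closed, the distortion inequality is needed only asymptotically and in the mean, and the Sobolev exponents may tend to $n$ from below. We also obtain the rescaling theorem of Ikonen and Pim with the optimal H\"older exponent $1/K$.

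As applications, we extend Duval's form of Brody's lemma to all dimensions and distortions, and we characterize hyperbolicity by a coercivity estimate and by a linear isoperimetric inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the main theorem}
The lemmas of Zalcman \cite{Zal} and Brody \cite{Bro} extract a non-constant entire map from a non-normal family of holomorphic maps. Miniowitz \cite{Min} did the same for quasiregular mappings. Ikonen and Pim \cite[Theorem 1.1]{IP} recently extended the principle to the quasiregular curves of Pankka \cite{Pan}: a non-normal family of $K$-quasiregular curves into a closed calibrated manifold has rescalings that converge to a non-constant, uniformly H\"older continuous, entire $K$-quasiregular curve.

These theorems do not say where the limit lies. An example of Winkelmann \cite{Win} shows that it may be confined to a set which carries no part of the limiting energy. For holomorphic discs, Duval \cite{Duv} found a rescaling whose limit meets any compact set on which the area accumulates, but he gives no bound for its growth. We prove a principle that controls position and growth together, in every dimension and for every distortion. It also applies to maps that are not quasiregular.

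Throughout the introduction, $n\ge2$, $K\geq1$, $M$ is an oriented Riemannian $n$-manifold, $N$ is a closed connected Riemannian manifold, and $\omega$ is a continuous nowhere vanishing $n$-form on $N$ with pointwise comass $\|\omega\|$. We do not assume that $\omega$ is closed. The \emph{defect} of a Sobolev map $F$ into $N$ is the function
\[
\dft_K F=\Bigl(\|DF\|^n-K\,\frac{\star F^*\omega}{\|\omega\|\circ F}\Bigr)_+ ,
\]
where $\|DF\|$ is the operator norm. A \emph{$K$-quasiregular curve} is a continuous map of class $W^{1,n}_{\loc}$ whose defect vanishes almost everywhere. The \emph{energy} of $F$ on a set $U$ is $E(F|_U)=\int_U\|DF\|^n$.

\begin{definition}\label{def:conc}
Let $\phi_j\ge0$ be Lipschitz functions on $M$ whose compact supports shrink to $x\in M$. Let $1<p_j\le n$ with $p_j\to n$, and let $F_j$ be $N$-valued maps of class $W^{1,p_j}$ near $\spt\phi_j$. We say that $(F_j,\phi_j,p_j)_j$ \emph{concentrates at $x$ with distortion $K$} if $E_j\coloneqq\int\phi_j^{p_j}\|DF_j\|^{p_j}>0$ and
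\begin{equation}\label{eq:conc}
\int|\nabla\phi_j|^{p_j}+\int\phi_j^{p_j}(\dft_KF_j)^{p_j/n}=o(E_j).
\end{equation}
A \emph{limit measure} is a subsequential weak limit of the probability measures
\[
\mu_j=E_j^{-1}(F_j)_*\bigl(\phi_j^{p_j}\|DF_j\|^{p_j}\vol_M\bigr).
\]
\end{definition}

Our main result is the following.

\begin{theorem}[Localized rescaling principle]\label{thm:main}
Suppose that $(F_j,\phi_j,p_j)_j$ concentrates at $x$ with distortion $K$. Let $\mu$ be a limit measure, and let $S\subset N$ be a Borel set with $\mu(S)>0$. Then, along a subsequence, there are $v_j\to0$ in $T_xM\simeq\R^n$ and $\rho_j\to0^+$ such that the maps
\begin{equation}\label{eq:resc}
z\mapsto F_j(\exp_x(v_j+\rho_jz))
\end{equation}
converge locally in measure to a $K$-quasiregular curve $G$ with values in $\spt\mu$ and
\[
\int_{G^{-1}(S)}\|DG\|^n>0 .
\]
Moreover, one of the following holds:
\begin{enumerate}
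\item[(a)] $G$ is defined on $\R^n$, and $\displaystyle\liminf_{r\to\infty}\frac{\log E(G|_{\{|z|<r\}})}{\log r}\le n$;
\item[(b)] $G$ is defined on $\R^n\setminus\{0\}$, and $\displaystyle\limsup_{r\to\infty}\frac{\log E(G|_{\{e^{-r}<|z|<e^r\}})}{\log r}\le 1$.
\end{enumerate}
\end{theorem}

Convergence in measure includes the assertion that the domains of the maps \eqref{eq:resc} fill every ball up to measure $o(1)$. Uniform convergence cannot be expected, as the $F_j$ need not be continuous. We call the lower limit in (a) the \emph{lower order} of $G$, and the corresponding upper limit its \emph{order}.

The next theorem shows that Theorem \ref{thm:main} applies to every non-normal family. Its implication (1) $\Rightarrow$ (3) is the theorem of Ikonen and Pim, without the closedness of $\omega$ and with the best possible exponent.

\begin{theorem}\label{thm:family}
For a family $\mathcal F$ of $K$-quasiregular curves $M\to(N,\omega)$ and $x\in M$, the following are equivalent:
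\begin{enumerate}
\item $\mathcal F$ is not normal on any neighbourhood of $x$;
\item some sequence $(F_j,\phi_j,n)_j$ with $F_j\in\mathcal F$ concentrates at $x$ with distortion $K$;
\item for some $F_j\in\mathcal F$, $v_j\to0$ and $\rho_j\to0^+$, the maps \eqref{eq:resc} converge locally uniformly to a non-constant entire $K$-quasiregular curve. This curve is uniformly $\gamma$-H\"older for every $\gamma<1/K$, and for $\gamma=1/K$ if $\omega$ is H\"older continuous.
\end{enumerate}
\end{theorem}

The exponent in \cite{IP} also depends on the least comass of $\omega$ and on an isoperimetric constant of $N$. For constant forms on Euclidean space, the local exponent $1/K$ is due to Ikonen \cite{IkoP}, following Onninen and Pankka \cite{OnP}; we perturb his argument. Compactness of $N$ serves only to keep all images in one compact set. Hence both theorems hold for equibounded families in any Riemannian manifold, without the curvature and injectivity radius bounds of \cite[Section 6]{IP}.

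The conclusion of Theorem \ref{thm:main} is sharp in three ways, as we show in Section \ref{sec:ex}. For $n\ge3$ there is a closed calibrated manifold and a concentrating sequence of entire conformal curves for which no non-constant entire $1$-quasiregular curve meets $\spt\mu$, so (b) is needed. In (a), lower order cannot be replaced by order, even for rational curves in $\C P^1\times\C P^1$. Finally, the exponents $n$ and $1$ are attained. The pair of domains $\R^n$ and $\R^n\setminus\{0\}$ also occurs in Duval's proof and in the work of Okuyama and Pankka \cite{OkP} on isolated singularities.

\subsection{Duval's theorem for quasiregular curves}
Let $\B\subset\R^n$ be the unit ball. If $F\in W^{1,n}(\B,N)$ has trace $f\in W^{1,n-1}(\partial\B,N)$, we put
\[
P(F)=\int_{\partial\B}\|Df\|^{n-1},
\]
and otherwise $P(F)=\infty$. For $n=2$ this is the length of the boundary curve.

\begin{theorem}\label{thm:duval}
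Let $F_j\in W^{1,n}(\B,N)$ be non-constant maps with
\[
P(F_j)+\int_\B\dft_KF_j=o(E(F_j)),
\]
and suppose that $E(F_j)^{-1}(F_j)_*(\|DF_j\|^n\,dz)$ converges weakly to $\mu$. If $S$ is a Borel set with $\mu(S)>0$, then there is a $K$-quasiregular curve in $\spt\mu$ which has positive energy over $S$ and satisfies \textup{(a)} or \textup{(b)}.

In particular, $\spt\mu$ contains an entire $c_nK$-quasiregular curve of lower order at most $n$ with positive energy over $S$. Here $c_n$ depends only on $n$, and $c_2=1$.
\end{theorem}

For holomorphic discs and without the growth bound, this is the theorem of \cite{Duv}. We have not found the bound on the lower order in the literature, even in that case. Duval remarks that his method adapts to other settings with a Gromov compactness theorem, and such a theorem for quasiregular curves of bounded energy is due to Pankka and Pim \cite{PP}. Proposition \ref{prop:reeb} shows, however, that the literal analogue of Duval's statement, with $c_n=1$, is false for every $n\ge3$.

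\subsection{Applications to hyperbolicity}
Since Theorem \ref{thm:main} tolerates a defect, the absence of curves yields an estimate for all Sobolev maps.

\begin{theorem}\label{thm:coercive}
The following are equivalent:
\begin{enumerate}
\item every $K$-quasiregular curve $\R^n\setminus\{0\}\to(N,\omega)$ is constant;
\item there are $q\in(1,n)$ and $C>0$ such that
\[
\int\phi^p\|DF\|^p\le C\int|\nabla\phi|^p+C\int\phi^p(\dft_KF)^{p/n}
\]
whenever $p\in[q,n]$, $\Omega\subset\R^n$ is open, $F\in W^{1,q}_{\loc}(\Omega,N)$, and $\phi\ge0$ is Lipschitz with compact support in $\Omega$.
\end{enumerate}
When they hold, every $F\in W^{1,q}_{\loc}(\Omega,N)$ with $\dft_KF=0$ agrees almost everywhere with a $K$-quasiregular curve. Moreover, for some $C'>0$,
\begin{equation}\label{eq:linear}
E(F)\le C'\Bigl(P(F)+\int_\B\dft_KF\Bigr)\quad\text{for all }F\in W^{1,n}(\B,N).
\end{equation}
\end{theorem}

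\begin{corollary}\label{cor:iso}
Every entire quasiregular curve into $(N,\omega)$ is constant if and only if, for each $K$, the $K$-quasiregular curves $F\in W^{1,n}(\B,N)$ satisfy a linear isoperimetric inequality $E(F)\le C_KP(F)$.
\end{corollary}

The isoperimetric characterization of hyperbolicity for holomorphic discs is due to Duval and Kleiner; see \cite{Duv}. The closest earlier result with a defect term is by Liu, Yang and You \cite[Theorem A]{LYY}, who treat $n=p=2$ and $K=1$. Their boundary inequality holds on all surfaces of genus zero, whereas we prove \eqref{eq:linear} only for balls. For Euclidean targets and constant forms, regularity below the exponent $n$ is due to Iwaniec and Martin \cite{IM} for mappings and to Ikonen \cite{IkoR} for curves. For manifolds some hypothesis is needed: the covering map $\R^n\setminus\{0\}\to\mathbb S^{n-1}\times\mathbb S^1$ is in $W^{1,q}_{\loc}(\R^n)$ for all $q<n$.

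\subsection{Structure of the paper}
Section \ref{sec:pre} fixes a Euclidean model and lists the standard results we use. Section \ref{sec:local} contains local estimates. Section \ref{sec:count} has two counting lemmas: one supplies many balls on which a map oscillates, and the other shows that, seen from most balls, the energy is controlled outside one much smaller ball. Theorems \ref{thm:main} and \ref{thm:family} are proved in Section \ref{sec:resc}, and the applications in Section \ref{sec:app}. The examples are in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $\B(x,r)$ for open balls in $\R^n$ and $\B(r)=\B(0,r)$. The closed unit ball of $\R^\ell$ is $\overline\B{}^\ell$. We identify $n$-forms on $\R^n$ with their densities and with the associated measures. The Hardy--Littlewood maximal operator is $\cM$. The positive constants $C$ and $c$ may change from line to line and never depend on the index $j$.

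\subsection{The Euclidean model}
In Sections \ref{sec:local}--\ref{sec:app}, $X\subset\overline\B{}^\ell$ is compact, and $\omega$ is a continuous compactly supported $n$-form on $\R^\ell$ with comass at most one on $X$. For a linear map $\xi\colon\R^n\to\R^\ell$ we write $\omega_y(\xi)=\omega_y(\xi e_1,\dots,\xi e_n)$ and
\[
\dft(y,\xi)=\bigl(\|\xi\|^n-K\omega_y(\xi)\bigr)_++\min\{1,\dist(y,X)\}\,\|\xi\|^n\le C\|\xi\|^n .
\]
We abbreviate $\dft u=\dft(u,Du)$. A $K$-quasiregular curve in $X$ is a continuous $X$-valued map $F$ of class $W^{1,n}_{\loc}$ with $\dft F=0$. The measures $\|Du\|^n\,dx$ and $\dft u\,dx$ are invariant under orientation-preserving conformal changes of variable.

To reduce the setting of the introduction to this one, scale the metric of $N$ by a constant and embed $N$ isometrically as $X\subset\overline\B{}^\ell$. Then compose $\omega/\|\omega\|$ with the orthogonal projections onto the tangent spaces of $N$, and extend it continuously. If the original form is H\"older continuous, so is the new one on $X$.

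We fix a smooth compactly supported $n$-form $\alpha$ on $\R^\ell$ with $\|\alpha-\omega\|\le1/(2K)$. Then
\begin{equation}\label{eq:alpha}
K\alpha_y(\xi)\ge\tfrac12\|\xi\|^n-\dft(y,\xi).
\end{equation}

\subsection{Standard results}
We use the following facts.

\smallskip\noindent
(F1) \emph{Lower semicontinuity.} If $u_j\rightharpoonup u$ in $W^{1,n}(B,\R^\ell)$ on a ball $B$, and $V\subset B$ is measurable, then $\int_V\dft u\le\liminf_j\int_V\dft u_j$. This is the theorem of Acerbi and Fusco \cite{AF}, since $\one_V(x)\dft(y,\xi)$ is a non-negative Carath\'eodory integrand of growth $n$ which is polyconvex in $\xi$.

\smallskip\noindent
(F2) \emph{Filling $n$-cycles.} If $\beta$ is a smooth compactly supported $n$-form on $\R^L$, $B$ is a ball, and $u,v\in W^{1,n}(B,\R^L)$ have the same trace, then
\[
\Bigl|\int_Bu^*\beta-v^*\beta\Bigr|\le C_\beta\bigl(E(u)+E(v)\bigr)^{1+1/n}.
\]
For smooth maps, fill the cycle $u_*[B]-v_*[B]$ by the Federer--Fleming isoperimetric inequality \cite{FF} and apply Stokes' theorem. The general case follows by density.

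\smallskip\noindent
(F3) \emph{Sharp filling of $(n-1)$-cycles.} If $\omega_0$ is a constant $n$-form of comass at most one and $u\in W^{1,n}(\B(x,r),\R^\ell)$, then for almost every $t<r$,
\[
\int_{\B(x,t)}u^*\omega_0\le|\B|\Bigl(\frac1{n|\B|}\int_{\partial\B(x,t)}\|Du\|^{n-1}\Bigr)^{\frac n{n-1}}\le\frac tn\int_{\partial\B(x,t)}\|Du\|^n .
\]
The first step is Almgren's isoperimetric inequality \cite{Alm} together with mollification; see also \cite{IkoP}. The second is H\"older's inequality.

\smallskip\noindent
(F4) \emph{Lipschitz truncation} \cite{AF,Lew}. Let $u\in W^{1,1}(\R^n,\R^L)$ have compact support, and let $\lambda>0$. There is a $C\lambda$-Lipschitz map $v$ with $v=u$ and $Dv=Du$ almost everywhere outside the bounded set $\{\cM\|Du\|>\lambda\}$. If $u$ takes values in a closed convex set, we may project and assume that $v$ does too. We also recall that $|\{\cM w>2\lambda\}|\le C\lambda^{-1}\int_{\{w>\lambda\}}w$ for $w\ge0$.

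\smallskip\noindent
(F5) \emph{Capacity.} For $a\in\R^n$ and $\eps>0$ there is a Lipschitz function $\theta\colon\R^n\to[0,1]$, supported in $\B(a,\eps)$ and equal to one near $a$, with $\int|\nabla\theta|^n<\eps$. Dilations of $\theta$ have the same energy and equal one on arbitrarily large balls.

\section{Continuity and concentration}\label{sec:local}

\subsection{Modulus of continuity}
The first lemma assumes neither that $F$ is continuous nor that $\omega$ is closed.

\begin{lemma}\label{lem:eps}
There are $\eps_0,\gamma_0,C>0$ with the following property. If $F\in W^{1,n}(\B(x,2r),\R^\ell)$ satisfies $\dft F=0$ and $E(F)\le\eps_0$, then $F$ has a representative with $|F(y)-F(z)|\le C(|y-z|/r)^{\gamma_0}$ on $\B(x,r)$.
\end{lemma}

\begin{proof}
Let $\B(y,2t)\subset\B(x,2r)$ and $e(t)=E(F|_{\B(y,t)})$. Let $b$ be the mean of $F$ on the annulus $\B(y,2t)\setminus\B(y,t)$. Put $u=b+\theta(F-b)$, where $\theta$ is a cutoff in $\B(y,2t)$ with $\theta=1$ on $\B(y,t)$ and $|\nabla\theta|\le2/t$. By the Poincar\'e inequality, $u$ has energy at most $C(e(2t)-e(t))$ on the annulus. Hence \eqref{eq:alpha} and (F2), with $v=b$, give
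\[
e(t)\le2K\int_{\B(y,t)}u^*\alpha\le C_1e(2t)^{1+1/n}+C_1\bigl(e(2t)-e(t)\bigr).
\]
If $C_1\eps_0^{1/n}\le1/2$, then $e(t)\le\frac{C_1+1/2}{C_1+1}e(2t)$. Iteration and Morrey's Dirichlet growth theorem finish the proof.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $0<\gamma<1/K$, or let $\gamma=1/K$ if $\omega$ is H\"older continuous on $X$. There are $\delta_0,C>0$ such that every $K$-quasiregular curve $F\colon\B(x,4r)\to X$ whose image has diameter at most $\delta_0$ satisfies $E(F|_{\B(x,3r)})\le C$ and
\[
|F(y)-F(z)|\le C(|y-z|/r)^\gamma\quad\text{for }y,z\in\B(x,r).
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. Given $0<\vartheta\le1/2$, choose $\delta_0$ so that $K\|\omega_b-\omega_{b'}\|\le\vartheta$ whenever $|b-b'|\le\delta_0$. For $b$ in the image of $F$, the constant form $\omega_b$ then satisfies
\[
(1-\vartheta)\|DF\|^n\le KF^*\omega_b .
\]
It has a primitive of comass at most one on $\overline\B{}^\ell$. Integration by parts therefore gives $\int\theta^n\|DF\|^n\le C\int\theta^{n-1}|\nabla\theta|\|DF\|^{n-1}$ for cutoffs $\theta$, and the energy bound follows.

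For $y\in\B(2)$ and $t\le1$ put $e(t)=E(F|_{\B(y,t)})$. By (F3), $(1-\vartheta)e(t)\le\frac{Kt}ne'(t)$ almost everywhere, so $e(t)\le Ct^{n(1-\vartheta)/K}$. By Morrey's theorem, $F$ is $(1-\vartheta)/K$-H\"older on $\B(2)$ with a uniform constant. This settles the case $\gamma<1/K$.

If $\omega$ is H\"older continuous, then so is $\omega\circ F$ on $\B(2)$. For $y\in\B$ we may thus replace $\vartheta$ by $Ct^a$ in the differential inequality, for some $a>0$. Since $t^{a-1}$ is integrable, we get $e(t)\le Ct^{n/K}$ and conclude as before.
\end{proof}

\subsection{Weak limits of pullbacks}
The next lemma is a version of the concentration-compactness lemma of Lions \cite{Lio}. For $n=2$, (F2) is used in the same way in \cite{LYY}.

\begin{lemma}\label{lem:atoms}
Let $h_j\rightharpoonup h$ in $W^{1,n}_{\loc}(U,\R^L)$, and let $\beta$ be a smooth compactly supported $n$-form. Along a subsequence, $h_j^*\beta-h^*\beta$ converges weakly to a purely atomic signed Radon measure on $U$.
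\end{lemma}

\begin{proof}
We may assume that $h_j^*\beta-h^*\beta\to\tau$ and $\|Dh_j\|^n+\|Dh\|^n\to\sigma$ as measures. Then $|\tau|\le C\sigma$. Let $B\Subset B'\Subset U$ be concentric balls with $\sigma(\partial B)=0$, and let $\theta$ be a cutoff in $B'$ equal to one on $B$. Apply (F2) to $h+\theta(h_j-h)$ and $h$ on $B'$. Since $h_j\to h$ in $L^n(B')$, the terms with $\nabla\theta$ vanish in the limit, and
\[
|\tau(B)|\le C\sigma(\overline{B'})^{1+1/n}+C\sigma(\overline{B'}\setminus B).
\]
Shrinking $B'$ to $B$ gives $|\tau(B)|\le C\sigma(B)^{1+1/n}$. By the Besicovitch differentiation theorem, $d\tau/d\sigma=0$ at $\sigma$-almost every point which is not an atom of $\sigma$.
\end{proof}

\section{Counting balls}\label{sec:count}

We identify the ball $\B(x,t)$ with the point $(x,t)$ of the upper half-space, and we measure sets of balls by the hyperbolic volume $d\vol=t^{-n-1}\,dx\,dt$. The \emph{boxes} $Q\times(l(Q)/2,l(Q)]$, where $Q$ is a dyadic cube of side $l(Q)$, partition the half-space and all have the same volume.

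\subsection{Balls of definite oscillation}
For a map $h$ on $\R^n$ and $\delta>0$, set
\[
\osc(h;x,t)=\inf_b\frac1{|\B(x,t)|}\int_{\B(x,t)}|h-b|,\qquad O_\delta(h)=\{(x,t):\osc(h;x,t)\ge\delta\}.
\]
Part (2) below adapts the degree estimate of Bourgain, Brezis and Nguyen \cite{BBN}.

\begin{lemma}\label{lem:osc}
Let $h\colon\R^n\to\R^L$ be Lipschitz and compactly supported, with $|h|\le2$.
\begin{enumerate}
\item The set $O_\delta(h)$ meets at most $C\delta^{-n}E(h)$ boxes.
\item For every smooth compactly supported $n$-form $\beta$ on $\R^L$,
\[
\Bigl|\int h^*\beta\Bigr|\le C_\beta\bigl(\delta E(h)+\vol O_\delta(h)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\cM\|Dh\|$, so that $\int g^n\le CE(h)$. If the box over $Q$ meets $O_\delta(h)$, then $g\ge c\delta/l(Q)$ on $Q$ by the Poincar\'e inequality. Summing a geometric series, we get $\sum_Ql(Q)^{-n}\one_Q\le C\delta^{-n}g^n$, where the sum is over these cubes. Integration proves (1).

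For (2), let $H(x,t)=\int h(x+tz)\varphi(z)\,dz$, where $\varphi$ is a mollifier supported in $\B$. Differentiating either $h$ or the kernel gives
\begin{equation}\label{eq:ext}
\|DH(x,t)\|\le C\min\{g(x),\osc(h;x,t)/t\}.
\end{equation}
As $E(H(\cdot,t))\to0$ when $t\to\infty$, Stokes' theorem gives $|\int h^*\beta|\le C_\beta\iint\|DH\|^{n+1}$. On $O_\delta(h)$ the integrand is at most $Ct^{-n-1}$. The complement contributes at most
\[
C\int_{\R^n}\int_0^\infty\min\{g(x),\delta/t\}^{n+1}\,dt\,dx\le C\delta\int g^n .\qedhere
\]
\end{proof}

\subsection{Balls with a heavy annulus}
The following is a weighted relative of a lemma of Benjamini and Schramm \cite[Lemma 2.3]{BS}. A similar count of the vertices of a tree appears in \cite[Section 3]{Duv}. The logarithmic dependence on $R$ is what produces the growth bounds in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:tree}
Let $\sigma$ be a finite absolutely continuous measure on $\R^n$, $R\ge2$ and $\tau>0$. Let $W(R,\tau)$ be the closed set of all $(x,t)$ such that
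\[
\sigma(\B(x,t))\ge\tau\quad\text{and}\quad\sigma\bigl(\B(x,Rt)\setminus\B(y,t/R)\bigr)\ge\tau\ \text{ for every }y\in\R^n .
\]
Then $\vol W(R,\tau)\le C(n)\,\tau^{-1}\sigma(\R^n)\log R$.
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $2^k\ge4nR$. Put $\tau'=3^{-n}\tau$ and $a=\sigma(\R^n)/\tau'$. Fix a translate of the dyadic grid, and write $\widehat Q$ for the ancestor of $Q$ of side $2^kl(Q)$. Call $Q$ \emph{bad} if $\sigma(Q)\ge\tau'$ and $\sigma(\widehat Q\setminus Q')\ge\tau'$ for every dyadic $Q'\subset Q$ of side $2^{-k}l(Q)$. We claim that there are at most $6ka$ bad cubes.

It suffices to bound by $3a$ the size of a finite family of bad cubes whose generations are congruent modulo $2k$. Their ancestors $\widehat Q$ form a forest under inclusion. Suppose that $\widehat Q$ has exactly one child $Q'$ in this forest. Then $l(Q')\le2^{-k}l(Q)$, and $Q'$ is contained in $Q$ or disjoint from it. In both cases $\sigma(\widehat Q\setminus Q')\ge\tau'$. These differences and the leaves are pairwise disjoint, so at most $a$ vertices have fewer than two children. The other vertices are no more numerous than the leaves. Hence there are at most $2a$ cubes $\widehat Q$.

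Now add the bad cubes of the family to the forest. The parent of $Q$ is then $\widehat Q$. The new forest has at most $a$ leaves, so the sum of (number of children $-\,1$) over its non-leaves is at most $a$. The family therefore has at most $3a$ members, and the claim follows.

Let $W'\subset W(R,\tau)$ be compact. Translate the grid by a vector chosen uniformly at random in a sufficiently large dyadic cube. Given $(x,t)\in W'$, let $l\in[t,2t)$ be a power of two. With probability at least $1-2nR2^{-k}\ge1/2$, the ball $\B(x,Rt)$ lies in one cube of side $2^kl$. One of the at most $3^n$ cubes of side $l$ that meet $\B(x,t)$ has measure at least $\tau'$. On the event above this cube is bad, because each cube of side $2^{-k}l$ lies in a ball of radius $t/R$. A given cube arises in this way from a set of $(x,t)$ of volume at most $C(n)$. Taking expectations gives $\frac12\vol W'\le6kaC(n)$.
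\end{proof}

\section{The localized rescaling principle}\label{sec:resc}

We first state the principle in the Euclidean model, where the maps may leave $X$.

\begin{theorem}\label{thm:eucl}
Let $\Omega_j\subset\R^n$ be open, let $1<p_j\le n$ with $p_j\to n$, and let $F_j\in W^{1,p_j}_{\loc}(\Omega_j,\overline\B{}^\ell)$. Let $\phi_j\ge0$ be Lipschitz with compact support in $\Omega_j$. Suppose that $E_j>0$, that \eqref{eq:conc} holds with $\dft$ in place of $\dft_K$, and that $\mu_j\to\mu$ weakly. Let $S$ be a Borel set with $\mu(S)>0$.

Then, along a subsequence, there are $x_j\in\R^n$ and $t_j>0$ such that
\[
\one_{\{\phi_j>0\}}(x_j+t_jz)\to1\quad\text{and}\quad F_j(x_j+t_jz)\to G(z)
\]
locally in measure. Here $G$ is a $K$-quasiregular curve in $\spt\mu\subset X$ which has positive energy on $G^{-1}(S)$ and satisfies \textup{(a)} or \textup{(b)} of Theorem \ref{thm:main}.
\end{theorem}

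Before proving this, we derive the two rescaling theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In oriented normal coordinates at $x$, we have $\spt\phi_j\subset\B(r_j)$ with $r_j\to0$, and the metric on $\B(r_j)$ is $(1+o(1))$-bi-Lipschitz to the Euclidean one. Passing to the Euclidean metric changes the defect by $o(1)\|DF_j\|^n$. It thus preserves \eqref{eq:conc} and $\mu$, and Theorem \ref{thm:eucl} applies. The sets $\{z:|x_j+t_jz|<r_j\}$ fill $\R^n$ in measure, which forces $t_j\to0$ and $x_j\to0$. Take $v_j=x_j$ and $\rho_j=t_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
If $\mathcal F$ is equicontinuous near $x$, all limits of the maps \eqref{eq:resc} are constant. So (3) implies (1), and by Theorem \ref{thm:main} so does (2).

Assume (1). In normal coordinates the curves are $K(r)$-quasiregular on $\B(r)$, where $K(r)\to K$ as $r\to0$. Take $\eps_0$ and $\delta_0$ from Lemmas \ref{lem:eps} and \ref{lem:holder} for distortion $2K$. By these lemmas and the Arzel\`a--Ascoli theorem, for every small $r$ some member of $\mathcal F$ has energy greater than $\eps_0$ on $\B(r)$, and some member has $\diam F(\B(r))>\delta_0$. The first fact and (F5) give (2).

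For (3) we use the usual point selection. Choose $F_j\in\mathcal F$ with $\diam F_j(\B(j^{-2}))>\delta_0$, and call a ball \emph{large} if its image under $F_j$ has diameter greater than $\delta_0$. Starting from $\B(j^{-2})$, replace a large ball $\B(y,t)$ by a large ball $\B(y',t/2)$ with $|y'-y|\le jt$, for as long as this is possible. The centres stay in $\B(2/j)$, so by continuity the process stops, at a ball $\B(v_j,\rho_j)$. The maps $G_j(z)=F_j(v_j+\rho_jz)$ are $K(4/j)$-quasiregular on $\B(j+1)$, and
\[
\diam G_j(\B)>\delta_0,\qquad\diam G_j(\B(z,1/2))\le\delta_0\quad\text{for }|z|\le j .
\]
By Lemma \ref{lem:holder}, a subsequence converges locally uniformly and weakly in $W^{1,n}_{\loc}$ to a non-constant uniformly continuous map $G$. By (F1), $G$ is $K$-quasiregular. Apply Lemma \ref{lem:holder}, now with distortion $K$, on all balls of a fixed small radius. Since $G$ is bounded, the uniform H\"older estimates follow.
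\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eucl}]
We begin with three reductions. By inner regularity, we may assume that $S$ is compact. Next, the distance term in $\dft$ and \eqref{eq:conc} show that $\spt\mu\subset X$. Since $\int\dist(\cdot,\spt\mu)\,d\mu_j\to0$, condition \eqref{eq:conc} survives when $X$ is replaced by $\spt\mu$, so we assume $X=\spt\mu$. Finally, if $p_j=n$, dominated convergence lets us lower $p_j$ slightly without affecting the hypotheses. We may thus assume $p_j<n$.

Choose $\eps_j\to0$ so slowly that the open $\eps_j$-neighbourhood of $S$ has $\mu_j$-measure at least $\mu(S)/2$ for large $j$. In Steps 1--3, $j$ is large and is omitted from the notation. Constants may depend on $\mu(S)$.

\smallskip\noindent
\emph{Step 1: Reduction to Lipschitz maps and the exponent $n$.}
Define, with extension by zero outside $\Omega$,
\begin{equation}\label{eq:notation}
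\begin{gathered}
u=(\phi,\phi F),\qquad g=\cM\|Du\|,\\
w=\phi\|DF\|,\qquad d=|\nabla\phi|+\phi(\dft F)^{1/n}.
\end{gathered}
\end{equation}
Then $\|Du\|\le w+2d$ and $w+d\le C\|Du\|\le Cg$. Scale $\phi$ so that $\int w^p=1$. Then $\int d^p=o(1)$ and $\int g^p\le C$. On the set $T=\{\phi>0,\ \dist(F,S)<\eps_j\}$ we have $\int_Tw^p\ge c$.

Let $s=n-p$ and $Z_\lambda=\{g>\lambda\}$. Write $\langle\,\cdot\,\rangle$ for integration over $\lambda\in(0,\infty)$ against $s\lambda^{-s-1}\,d\lambda$. By Fubini's theorem and H\"older's inequality,
\begin{gather*}
\Bigl\langle\int_{\R^n\setminus Z_\lambda}g^n\Bigr\rangle=\int g^p\le C,\\
\eta\coloneqq\Bigl\langle\lambda^n|Z_\lambda|+\int_{\R^n\setminus Z_\lambda}d^n\Bigr\rangle=\frac sp\int g^p+\int d^ng^{-s}=o(1),\\
\Bigl\langle\int_{T\setminus Z_\lambda}w^n\Bigr\rangle=\int_Tw^ng^{-s}\ge\Bigl(\int_Tw^p\Bigr)^{n/p}\Bigl(\int g^p\Bigr)^{-s/p}\ge c .
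\end{gather*}
Hence there is $\lambda>0$ such that, with $Z=Z_\lambda$ and $e=\lambda^n\one_Z+d^n\one_{\R^n\setminus Z}$,
\[
\int_{\R^n\setminus Z}g^n+\eta^{-1}\int e<C\int_{T\setminus Z}w^n .
\]

The map $u$ takes values in the convex cone $\{(y_0,y):|y|\le y_0\}$. Its truncation at level $\lambda$ from (F4) therefore has the form $(\psi,\psi f)$, where $\psi\ge0$ and $f$ is locally Lipschitz on $\{\psi>0\}$ with $|f|\le1$. Almost everywhere outside $Z$ we have $\psi=\phi$, and also $f=F$ where $\psi>0$. On $\{\psi>0\}$ we have $\psi\|Df\|\le C\lambda$, and so $|\nabla\psi|^n+\psi^n\dft f\le Ce$. It follows that
\[
\int_{\{\psi>0\}}\bigl(\psi^n\|Df\|^n+\eta^{-1}e\bigr)<C\int_{T\setminus Z}\psi^n\|Df\|^n .
\]
For some integer $k$, this inequality remains true, with $3C$ in place of $C$, when the left integral is restricted to $\{2^{k-1}<\psi<2^{k+2}\}$ and the right one to $\{2^k\le\psi<2^{k+1}\}$. Indeed, otherwise summation over $k$ gives a contradiction. Multiplying $\phi$, $\psi$ and $\lambda$ by $2^{-k}$, we may take $k=0$.

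Let $\zeta$ be the composition of $\psi$ with a fixed Lipschitz function $\R\to[0,1]$ which equals one on $[1,2]$ and zero outside $(1/2,4)$. Define a map and two measures by
\[
h=(\zeta,\zeta f),\quad\sigma=\one_{\{\zeta>0\}}\bigl(\|Df\|^n+\eta^{-1}e\bigr),\quad\nu=\one_{\{1\le\psi<2\}\cap T\setminus Z}\|Df\|^n,
\]
and put $m=\nu(\R^n)>0$. The map $h$ is $C\lambda$-Lipschitz and compactly supported, and $|h|\le2$. The measure $\nu$ lives on the set where $\zeta=1$ and $\dist(f,S)<\eps_j$. We have $\sigma(\R^n)\le Cm$ and
\begin{equation}\label{eq:sigma}
\nu+\|Dh\|^n\le C\sigma,\qquad\one_{\{\zeta>0\}}\bigl(|\nabla\zeta|^n+\dft f+\lambda^n\one_Z\bigr)\le C\eta\,\sigma .
\end{equation}

\smallskip\noindent
\emph{Step 2: Oscillation survives every cheap cutoff.}
Fix a smooth $\kappa\colon\R\to[0,1]$ supported in $(1/2,2)$ with $\kappa(1)=1$, and let $\pi(y_0,y)=y/y_0$. For smooth $\chi\colon\R^\ell\to[0,1]$, the form $\beta_\chi=\kappa(y_0)\,\pi^*(\chi\alpha)$ on $\R^{1+\ell}$ is smooth and compactly supported. If $\theta\colon\R^n\to[0,1]$ is Lipschitz, then \eqref{eq:alpha} and \eqref{eq:sigma} give
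\begin{equation}\label{eq:positive}
(\theta h)^*\beta_\chi=\kappa(\theta\zeta)\chi(f)f^*\alpha\ge\frac1{2K}\one_{\{\theta=1\}}\chi(f)\,\nu-C\eta\,\sigma .
\end{equation}
Suppose that
\begin{equation}\label{eq:cheap}
\int|\nabla\theta|^n\le m\quad\text{and}\quad\nu(\{\theta<1\})\le m/2 .
\end{equation}
Then $E(\theta h)\le Cm$, and $\int(\theta h)^*\beta_1\ge m/(5K)$ for large $j$. By Lemma \ref{lem:osc}(2), there are $\delta,c_0>0$, independent of $j$ and $\theta$, such that
\begin{equation}\label{eq:many}
\vol O_{2\delta}(\theta h)\ge c_0m .
\end{equation}

\smallskip\noindent
\emph{Step 3: Many balls cannot be cut out.}
Given $\eps>0$, call $(x,t)$ \emph{excisable} if there is a Lipschitz function $\theta\colon\R^n\to[0,1]$ with
\begin{equation}\label{eq:excise}
\int|\nabla\theta|^n\le\eps,\qquad\nu(\{\theta<1\})\le\eps,\qquad\int_{\B(x,4nt)}\theta\le\eps t^n .
\end{equation}
Let $O'$ be the set of excisable points of $O_\delta(h)$. We claim that, for a small $\eps$ independent of $j$, the set $O_\delta(h)\setminus O'$ has outer volume at least $c_0m/2$.

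In each box that meets $O'$, choose a point of $O'$ and a function as in \eqref{eq:excise}. By Lemma \ref{lem:osc}(1), there are at most $C\delta^{-n}m$ such functions. Let $\theta$ be their minimum, with $\theta=1$ if there are none. Both $\int|\nabla\theta|^n$ and $\nu(\{\theta<1\})$ are at most $C\eps\delta^{-n}m$, so \eqref{eq:cheap} holds for small $\eps$.

If $(x,t)$ and $(x',t')$ lie in the same box, then $\B(x',t')\subset\B(x,4nt)$. Hence $|\theta h|$ has mean at most $C\eps<2\delta$ on every ball in $O'$. Since $\osc(\theta h)\le\osc(h)+2\osc(\theta)$, we obtain
\[
O_{2\delta}(\theta h)\subset\bigl(O_\delta(h)\setminus O'\bigr)\cup O_{\delta/2}(\theta).
\]
By Lemma \ref{lem:osc}(1), $\vol O_{\delta/2}(\theta)\le C\eps\delta^{-2n}m\le c_0m/2$ for small $\eps$. The claim now follows from \eqref{eq:many}. We fix such an $\eps$.

\smallskip\noindent
\emph{Step 4: Choice of the rescaling.}
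For integers $i,k\ge1$ put $R_k=2^{2^k}$ and $\tau_{i,k}=\Lambda2^{ni+k}i^2k^2$. By Lemma \ref{lem:tree}, the set of $(x,t)$ with $(x,2^it)\in W(R_k,\tau_{i,k})$ has volume at most
\[
C2^{ni}2^km/\tau_{i,k}=Cm/(\Lambda i^2k^2).
\]
For a large $\Lambda$ independent of $j$, these volumes add up to less than $c_0m/2$. By Step 3, we can choose a point $(x_j,t_j)\in O_\delta(h)$ which is not excisable and lies in none of these sets.

We pull back all functions, sets and measures by $z\mapsto x_j+t_jz$. We denote the results by $h_j,\zeta_j,f_j,Z_j,\sigma_j,\nu_j$, and we put $\lambda_j=t_j\lambda$. The inequalities \eqref{eq:sigma} and \eqref{eq:positive} keep their form. For all $i$ and $k$,
\begin{equation}\label{eq:alt}
\sigma_j(\B(2^i))<\tau_{i,k}\quad\text{or}\quad\sigma_j\bigl(\B(2^iR_k)\setminus\B(y,2^i/R_k)\bigr)<\tau_{i,k}\ \text{for some }y .
\end{equation}
We distinguish two cases and pass to subsequences freely.

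\emph{Case (a): the measures $\sigma_j$ are bounded on every ball.} Put $U=\R^n$, and let $\sigma_j\to\sigma_\infty$ weakly. Use \eqref{eq:alt} with $2i\le2^k<4i$, so that $2^i/R_k\le2^{-i}$ and $\tau_{i,k}\le\tau_i\coloneqq C2^{ni}i^4$. In the limit we find closed balls $B_i$ of radius $2^{-i}$ with $\sigma_\infty(\B(2^i)\setminus B_i)\le\tau_i$. We claim that
\begin{equation}\label{eq:growa}
\sigma_\infty(\B(2^i))\le\tau_i+\tau_{i+1}\quad\text{for infinitely many }i .
\end{equation}
The inequality holds whenever $B_i\cap B_{i+1}=\emptyset$. If this happens only finitely often, then $\bigcup_iB_i$ is bounded and has finite measure, and the inequality holds for all large $i$. This proves \eqref{eq:growa}.

\emph{Case (b): $\sigma_j(\B(2^i))\to\infty$ for some $i$.} Along a subsequence, there is a point $a$ with $|a|\le2^i$ such that the $\sigma_j$-measure of each of its neighbourhoods tends to infinity. For fixed $k$ and large $j$, the second alternative in \eqref{eq:alt} holds, and $\B(y,2^i/R_k)$ must meet $\B(a,2^i/R_k)$. Thus
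\[
\limsup_{j\to\infty}\sigma_j\bigl(\B(2^iR_k)\setminus\B(a,3\cdot2^i/R_k)\bigr)\le\tau_{i,k}.
\]
So we may assume that $\sigma_j\to\sigma_\infty$ weakly on $U=\R^n\setminus\{a\}$. Taking $2^k$ comparable to $r$, we get
\begin{equation}\label{eq:growb}
\sigma_\infty(\{e^{-r}<|z-a|<e^r\})=O(r\log^2r)\quad\text{as }r\to\infty .
\end{equation}

\smallskip\noindent
\emph{Step 5: The limit is a quasiregular curve.}
By \eqref{eq:sigma}, we may assume that $h_j\to h_\infty$ weakly in $W^{1,n}_{\loc}(U)$ and almost everywhere. Moreover $\nabla\zeta_j\to0$ in $L^n_{\loc}(U)$ and $U$ is connected, so $\zeta_j$ tends to a constant $\zeta_\infty$. Since $\osc(h_j;0,1)\ge\delta$, the map $h_\infty$ is not constant. Hence $\zeta_\infty>0$, and $h_\infty=(\zeta_\infty,\zeta_\infty G)$ for a non-constant $G\in W^{1,n}_{\loc}(U,\R^\ell)$.

The same oscillation bound gives $\lambda_j\ge c\delta$. By \eqref{eq:sigma}, the sets $\{\zeta_j>0\}\setminus Z_j$ therefore fill every ball up to measure $o(1)$. Almost everywhere on these sets, $\phi_j(x_j+t_jz)>0$ and $F_j(x_j+t_jz)=f_j(z)$. This proves both convergence assertions.

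The maps $\min\{1,2\zeta_j/\zeta_\infty\}f_j$ converge weakly to $G$ in $W^{1,n}_{\loc}(U)$. On a set where $\zeta_j$ converges uniformly, they equal $f_j$ for large $j$. Egorov's theorem, (F1) and \eqref{eq:sigma} now give $\dft G=0$ almost everywhere, and $G$ is continuous by Lemma \ref{lem:eps}. In particular, $G$ is locally constant on $G^{-1}(\R^\ell\setminus X)$. As $U$ is connected and $G$ is not constant, this set is empty. So $G$ is a $K$-quasiregular curve in $X$.

Weak lower semicontinuity gives $\zeta_\infty^n\|DG\|^n\le C\sigma_\infty$. Thus \eqref{eq:growa} implies (a). Likewise \eqref{eq:growb} implies (b), once we replace $x_j$ by $x_j+t_ja$ at the end of the proof.

\smallskip\noindent
\emph{Step 6: The limit has energy over $S$.}
Let $\nu_j\to\nu_\infty$ weakly on $U$. Take $\theta=1$ in \eqref{eq:positive}, and let $\chi=1$ near $S$. By Lemma \ref{lem:atoms}, the non-atomic part of $\nu_\infty$ is at most
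\[
2Kh_\infty^*\beta_\chi\le C\chi(G)\|DG\|^n,
\]
with $C$ independent of $\chi$. Suppose that $G$ has no energy on $G^{-1}(S)$. Letting $\chi$ decrease to $\one_S$, we see that $\nu_\infty$ is purely atomic.

By (F5), there is a Lipschitz function $\theta_0\colon\R^n\to[0,1]$, equal to one outside a compact set $V\subset U$, such that $\int|\nabla\theta_0|^n$ and $\int_{\B(4n)}\theta_0$ are less than $\eps/2$. There is a finite set $A$ with $\nu_\infty(V\setminus A)<\eps$. By (F5) again, there is a Lipschitz function $\theta_1\colon\R^n\to[0,1]$, equal to one near $A$, such that $\int|\nabla\theta_1|^n$ and $\int\theta_1$ are less than $\eps/2$. Put $\theta=\max\{\theta_0,\theta_1\}$. The closure of $\{\theta<1\}$ is a compact subset of $V\setminus A$, so $\nu_j(\{\theta<1\})\le\eps$ for large $j$. Scaling back, we find that $(x_j,t_j)$ is excisable. This contradicts its choice.
\end{proof}

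\section{Isoperimetric inequalities and hyperbolicity}\label{sec:app}

Let $\mathcal Z\colon\R^n\to\R^n\setminus\{0\}$ be a Zorich map \cite[I.3.3]{Ric}; for $n=2$ take $\mathcal Z(z)=e^{-iz}$. It is a surjective $c_n$-quasiregular mapping with $|\mathcal Z(z)|=e^{z_n}$, and its multiplicity on $\B(r)$ is $O(r^{n-1})$. If $G$ is a $K$-quasiregular curve on $\R^n\setminus\{0\}$, then $G\circ\mathcal Z$ is an entire $c_nK$-quasiregular curve. By the change of variables formula, it has positive energy over every set over which $G$ does, and
\begin{equation}\label{eq:zorich}
E(G\circ\mathcal Z|_{\B(r)})\le Cr^{n-1}E(G|_{\{e^{-r}<|z|<e^r\}})\quad\text{for }r\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:duval}]
We extend a conformal reparametrization of $F_j$ to a map $\widetilde F_j\colon\R^n\to\overline\B{}^\ell$, adding only $o(E(F_j))$ to the energy.

Let $n\ge3$. A M\"obius transformation replaces $\B$ by the lower half-space. It preserves $P(F_j)=\int_{\R^{n-1}}\|Df\|^{n-1}$, where $f$ is the trace. Extend $f$ to the upper half-space by mollification, as in the proof of Lemma \ref{lem:osc}. By \eqref{eq:ext} in dimension $n-1$, the extension has energy at most
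\[
C\int_{\R^{n-1}}\int_0^\infty\min\{\cM\|Df\|,1/t\}^n\,dt\,dx\le C\int_{\R^{n-1}}(\cM\|Df\|)^{n-1}\le CP(F_j),
\]
since $n-1>1$.

For $n=2$ we fill and uniformize, as in \cite{LYY}. Mollification in the angular variable does not increase $P(F_j)$ and changes $F_j$ arbitrarily little in $W^{1,2}$. So we may assume that the trace $f$ is smooth, with $F_j$ now taking values in $\overline\B{}^\ell$. Extend $F_j$ by the cone $b(re^{i\vartheta})=(2-r)_+f(e^{i\vartheta})$, whose area is at most $P(F_j)/2$. Give the annulus $1<r<2$ the metric $b^*|dy|^2+\eps|dz|^2$, and keep the Euclidean metric elsewhere. By the measurable Riemann mapping theorem, a quasiconformal change of coordinate on $\C$ makes this metric conformally Euclidean. The change is conformal on $\B$. In the new coordinate, the energy of the cone is at most the area of the annulus in the above metric. This is $o(E(F_j))$ if $\eps$ is small enough, depending on $j$.

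In both cases $\widetilde F_j$ has finite energy, $\int\dft\widetilde F_j=o(E(\widetilde F_j))$, and the limit measure is still $\mu$. By (F5), there are cutoffs $\phi_j$ with $\int|\nabla\phi_j|^n\le E(F_j)/j$ that equal one on a ball carrying all but a fraction $1/j$ of the energy. Theorem \ref{thm:eucl} with $p_j=n$ gives the first assertion, and \eqref{eq:zorich} gives the second.
\end{proof}

The passage below the exponent $n$ in the next proof follows the truncation method of Lewis \cite{Lew}, which Faraco and Zhong \cite{FZ} applied to quasiregular mappings.

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
Condition (2) with $p=n$ and the cutoffs from (F5) imply (1). Assume (1). Then \eqref{eq:linear} follows from Theorem \ref{thm:duval} by contradiction. In the same way, Theorem \ref{thm:eucl} gives a constant $C$ such that
\begin{equation}\label{eq:coer}
\int\phi^n\|DF\|^n\le C\int\bigl(|\nabla\phi|^n+\phi^n\dft F\bigr)
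\end{equation}
for all open $\Omega$, all $F\in W^{1,n}_{\loc}(\Omega,\overline\B{}^\ell)$ and all cutoffs $\phi$.

Now let $F\in W^{1,1}_{\loc}(\Omega,N)$, and use the notation \eqref{eq:notation}. Let $(\psi,\psi f)$ be the truncation of $u$ at level $2\lambda$. Apply \eqref{eq:coer} to $f$ with the cutoffs $(\psi-\eps)_+$, and let $\eps\to0$. Write $V=\|Du\|$. Since $V\le w+2d$ and $d\le Cg$, we get
\[
\int_{\{g\le2\lambda\}}V^n\le C\lambda^n|\{g>2\lambda\}|+C\Psi(\lambda),\qquad\Psi(\lambda)\coloneqq\int\min\{d,\lambda\}^n .
\]
The locally Lipschitz function $\Phi(\lambda)=\int V\min\{V,\lambda\}^{n-1}$ satisfies
\[
\lambda\Phi'(\lambda)=(n-1)\lambda^{n-1}\int_{\{V>\lambda\}}V
\]
almost everywhere. By the weak type estimate in (F4),
\[
\Phi(\lambda)\le\int_{\{g\le2\lambda\}}V^n+\lambda^n|\{g>2\lambda\}|+\lambda\Phi'(\lambda)\le a^{-1}\bigl(\lambda\Phi'(\lambda)+\Psi(\lambda)\bigr),
\]
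where $a\in(0,1)$ is independent of $F$, $\phi$ and $\lambda$. In other words, $-(\lambda^{-a}\Phi)'\le\lambda^{-a-1}\Psi$.

Put $q=n-a/2$, and suppose that $F\in W^{1,q}_{\loc}$. Then $\lambda^{-a}\Phi(\lambda)\le\lambda^{-a/2}\int V^q\to0$ as $\lambda\to\infty$. Integration gives
\[
\int\min\{V,\lambda\}^n\le\Phi(\lambda)\le\int_1^\infty\Psi(\lambda t)\,t^{-a-1}\,dt .
\]
For $p=n$ let $\lambda\to\infty$. For $q\le p<n$ integrate against $\lambda^{p-n-1}\,d\lambda$. In both cases $\int V^p\le(2/a)\int d^p$, which is (2). If $\dft_KF=0$, the case $p=n$ shows that $F\in W^{1,n}_{\loc}$, and Lemma \ref{lem:eps} gives continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
If all entire quasiregular curves are constant, composition with $\mathcal Z$ shows that Theorem \ref{thm:coercive}(1) holds for every $K$. Then \eqref{eq:linear} applies.

The converse is Ahlfors' length-area argument. Let $G$ be an entire $K$-quasiregular curve and $e(r)=E(G|_{\B(r)})$. The isoperimetric inequality for $G(r\,\cdot)$ and H\"older's inequality give $e(r)^{n/(n-1)}\le Cre'(r)$ for almost every $r$. If $e(r_0)>0$, then $\int_{r_0}^\infty dr/r\le Ce(r_0)^{-1/(n-1)}$, which is absurd. So $G$ is constant.
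\end{proof}

\section{Examples and sharpness}\label{sec:ex}

\subsection{The punctured space is needed}
Our first example is a calibrated piece of the Reeb foliation. By Liouville's theorem \cite{IM}, a non-constant $1$-quasiregular mapping of a domain in $\R^n$, $n\ge3$, is the restriction of a M\"obius transformation.

\begin{proposition}\label{prop:reeb}
Let $n\ge3$. There are a closed manifold $N$, a smooth closed $n$-form $\omega$ with $1/2\le\|\omega\|\le1$, and entire $1$-quasiregular curves $F_j$ with the following properties. The sequence satisfies the hypotheses of Theorems \ref{thm:main} and \ref{thm:duval} with $K=1$, but every entire $1$-quasiregular curve that meets $\spt\mu$ is constant.
\end{proposition}

\begin{proof}
Let $N_0$ be the quotient of $\R^{n+1}\setminus\{0\}$ by $y\mapsto2y$, with the oriented plane field $\Pi=\ker dy_{n+1}$. Let $H$ be the compact leaf $\{y_{n+1}=0\}$, and let $f(z)=[(z,1)]$. Then $f(z)$ approaches $H$ as $z\to\infty$, and $L=H\cup f(\R^n)$ is compact. From each of the two components of $N_0\setminus H$ remove a small ball whose closure misses $L$, and glue the boundary spheres to get a closed oriented manifold $N_1$.

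The hypersurface $H$ does not separate $N_1$, so its real homology class is non-zero. Hence some closed $n$-form $\omega_0$ on $N_1$ restricts to a positive volume form on $H$. Then $f^*\omega_0\ge c|z|^{-n}$ for large $|z|$, and so $\int f^*\omega_0=+\infty$. We can therefore make $f^*\omega_0$ positive everywhere by adding a compactly supported form of integral zero, that is, a form $d\tau$ with $\tau$ compactly supported. The leaf $f(\R^n)$ is relatively open in $L$, so $\tau$ extends to a form on $N_1$ which vanishes near $H$. The closed form $\omega_1=\omega_0+d\tau$ is then positive on $\Pi$ near $L$.

Near $L$, define a metric by making $\ker\omega_1$ orthogonal to $\Pi$, and by giving $\Pi$ the multiple of the Euclidean metric whose volume form is $\omega_1|_\Pi$. There $\omega_1$ has comass one, attained only on $\Pi$. Extend the metric to $N_1$, and enlarge it conformally away from $L$ so that $\|\omega_1\|\le1$. Put $N=N_1\times\mathbb T^n$ and $\omega=\omega_1+\frac12\vol_{\mathbb T^n}$. For a linear isometry $\xi=(\xi_1,\xi_2)$ of $\R^n$ into a tangent space of $N$, Hadamard's inequality gives
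\[
\omega(\xi)\le b_1^{n/2}+\tfrac12b_2^{n/2},\qquad b_i=\|\xi_i\|_{HS}^2/n,\quad b_1+b_2=1 .
\]
Thus $1/2\le\|\omega\|\le1$. Near $L\times\mathbb T^n$ the comass is one and is attained only on $\Pi\times\{0\}$.

The curve $F=(f,0)$ is $1$-quasiregular, and $\|DF(z)\|$ is comparable to $(1+|z|)^{-1}$. Let $F_j(z)=F(j^2z)$ and $\phi_j(z)=\phi(jz)$, where $\phi$ is a fixed cutoff equal to one near $0$. Then $E_j$ and $E(F_j|_\B)$ are comparable to $\log j$, while $\int|\nabla\phi_j|^n$ and $P(F_j|_\B)$ are bounded. So both theorems apply to a subsequence, and the limit measures are supported in $H\times\{0\}$.

Let $G$ be an entire $1$-quasiregular curve that meets $H\times\{0\}$. Near this set $G$ is tangent to $\Pi\times\{0\}$, so $G^{-1}(H\times\{0\})$ is open as well as closed. Hence $G$ maps into $H\times\{0\}$ and lifts to a $1$-quasiregular mapping $\R^n\to\R^n\setminus\{0\}$. By Liouville's theorem, $G$ is constant.
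\end{proof}

\subsection{Lower order cannot be replaced by order}
Give $\C P^1\times\C P^1$ the product of two equal round metrics, with its K\"ahler form. Let $S=\C P^1\times\{1\le|w|\le\infty\}$.

\begin{proposition}\label{prop:order}
There is a concentrating sequence of rational curves in $\C P^1\times\C P^1$, with $\mu(S)>0$, such that every non-constant limit curve of rescalings \eqref{eq:resc} which meets $S$ is entire and of infinite order.
\end{proposition}

\begin{proof}
Let $\D$ be the unit disc. For numbers $0<\eta_i\le1/10$ and integers $L_i\ge2$ to be chosen, put $T_{i,l}(z)=4^{-l}(1+\eta_iz)$ and $A_l=\{1/2<4^l|z|<2\}$. Define rational maps $F_i=(f_i,g_i)$ by $F_0(z)=(0,1/(4z))$ and
\[
F_i(z)=\sum_{l=1}^{L_i}(-1)^lF_{i-1}(T_{i,l}^{-1}z)+\bigl((\eta_i4^{-L_i-1}/z)^{L_i},0\bigr).
\]

Suppose inductively that $|F_{i-1}|\le1$ outside $\D$ and $F_{i-1}(\infty)=0$. By the Schwarz lemma, $|F_{i-1}(z)|\le1/|z|$ there. Hence $|F_{i-1}(T_{i,l}^{-1}z)|\le2\eta_i/(4^l|z|)$ if $4^l|z|\ge2$. If $4^l|z|\le1/2$, Cauchy's estimate shows that $F_{i-1}(T_{i,l}^{-1}z)$ is within $C\eta_i4^l|z|$ of the constant $F_{i-1}(-1/\eta_i)$, whose norm is at most $\eta_i$. These constants cancel in consecutive pairs. So the terms with $z\notin A_l$ add up to at most $C\eta_i$ in norm, where $C$ is absolute. We can therefore fix $\eta_i$, independently of $L_i$, so that:
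\begin{enumerate}
\item[(i)] on each $A_l$ with $1\le l\le L_i$, the map $F_i-(-1)^lF_{i-1}\circ T_{i,l}^{-1}$ is holomorphic and bounded by $2^{-i-2}$;
\item[(ii)] $|g_i|\le2^{-i-2}$ outside these annuli, and $|F_i|\le1$ outside $\D$.
\end{enumerate}
This closes the induction.

Consider the compositions $T^i=T_{i,l_i}\circ\dots\circ T_{1,l_1}$ with $1\le l_k\le L_k$. There are $m_i=L_1\cdots L_i$ of them, and the discs $T^i(2\D)$ are disjoint. By (i) and (ii), $|g_i|\le1/2$ outside the discs $T^i(\D)$. The points $(T^i)^{-1}(0)=(T^{i-1})^{-1}(-1/\eta_i)$ have modulus at most some $r_i\ge i+1$ that does not depend on $L_i$. We choose $L_i\ge r_i^{\,i}$.

Counting poles gives $\deg g_i=m_i$ and $\deg f_i=L_i\deg f_{i-1}+L_i$, so $\deg f_i\le2m_i$. Hence at least one sixth of the area of $F_i$ lies over $S$. By (F5), after a dilation of the variable, the curves $F_j$ concentrate at $0$ with $\mu(S)\ge1/6$. The dilation can be absorbed into the rescaling, so we ignore it.

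Suppose that $F_j(x_j+t_jz)$ converges locally in measure to a non-constant curve $G$ that meets $S$. By continuity of $G$, there is a disc $B$ such that $|g_j|>1/2$ on a fraction $1-o(1)$ of $B_j=x_j+t_jB$. Some disc $T^j(\D)$ that meets $B_j$ then has at least one tenth of the radius of $B_j$. Otherwise, having disjoint doubles, these discs would cover at most a fraction $1.3^2/4$ of $B_j$. Thus $x_j+t_jz=T^j(a_j+b_jz)$ with $a_j$ and $b_j$ bounded.

Pass to a subsequence along which $a_j\to a$, $b_j\to b$, each index $l_i$ of $T^j$ is eventually constant, and the parity of $l_1+\dots+l_j$ is constant. Let $T^i$ be formed with the limiting indices. By (i), for large $j$ and a suitable sign, $F_j\circ T^j\mp F_i\circ T^i$ is holomorphic and bounded by $2^{-i}$ on $(T^i)^{-1}(\D)$. These discs exhaust $\C$. Hence $F_j\circ T^j$ converges locally uniformly to an entire curve $F_\infty$ whose first component has, for every $i$, a pole of order $L_i\ge r_i^{\,i}$ in $\{|z|\le r_i\}$. By Nevanlinna's first main theorem, $F_\infty$ has infinite order. Finally $G(z)=F_\infty(a+bz)$, and $b\ne0$ because $G$ is not constant.
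\end{proof}

By Lemma \ref{lem:holder}, a uniformly continuous entire curve has order at most $n$. So the localization in Theorem \ref{thm:main} and the uniform H\"older continuity in Theorem \ref{thm:family} cannot in general be achieved by the same limit.

\subsection{The exponents}
For the maps $z\mapsto j^2z$ into $\mathbb T^n$, every non-constant rescaling limit is affine and has order exactly $n$. In Proposition \ref{prop:reeb}, Liouville's theorem shows that every non-constant $1$-quasiregular curve $\R^n\setminus\{0\}\to H$ is a conformal covering. Its energy on $\{e^{-r}<|z|<e^r\}$ is therefore comparable to $r$. Thus the exponents in (a) and (b) are optimal.

Finally, let $F\colon\R^n\to\mathbb S^n$ be the radial stretching $z\mapsto|z|^{1/K-1}z$ followed by an orientation-preserving conformal embedding. It is $K$-quasiregular, and the family $\{F(j\,\cdot)\}_j$ is not normal near $0$. Every non-constant locally uniform rescaling limit of this family has the form $F(a+bz)$ with $b>0$. Such a map is not $\gamma$-H\"older at $-a/b$ for any $\gamma>1/K$. So the exponent in Theorem \ref{thm:family} is optimal as well.

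\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{Alm} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. \textbf{35} (1986), 451--547.

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), no. 23.

\bibitem{BBN} J. Bourgain, H. Brezis, and H.-M. Nguyen, \emph{A new estimate for the topological degree}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 787--791.

\bibitem{Bro} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem{Duv} J. Duval, \emph{Sur le lemme de Brody}, Invent. Math. \textbf{173} (2008), 305--314.

\bibitem{FZ} D. Faraco and X. Zhong, \emph{A short proof of the self-improving regularity of quasiregular mappings}, Proc. Amer. Math. Soc. \textbf{134} (2006), 187--192.

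\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

\bibitem{IkoP} T. Ikonen, \emph{Pushforward of currents under Sobolev maps}, arXiv:2303.15003.

\bibitem{IkoR} T. Ikonen, \emph{Quasiregular curves: Removability of singularities}, arXiv:2407.02334.

\bibitem{IP} T. Ikonen and J. Pim, \emph{A rescaling principle for quasiregular curves with applications to hyperbolicity}, arXiv:2607.09353.

\bibitem{IM} T. Iwaniec and G. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{Lew} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations \textbf{18} (1993), 1515--1537.

\bibitem{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, II}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 2, 45--121.

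\bibitem{LYY} Q. Liu, Y. Yang, and Z. You, \emph{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem{Min} R. Miniowitz, \emph{Normal families of quasimeromorphic mappings}, Proc. Amer. Math. Soc. \textbf{84} (1982), 35--43.

\bibitem{OkP} Y. Okuyama and P. Pankka, \emph{Rescaling principle for isolated essential singularities of quasiregular mappings}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2043--2050.

\bibitem{OnP} J. Onninen and P. Pankka, \emph{Quasiregular curves: H\"older continuity and higher integrability}, arXiv:2006.09340.

\bibitem{Pan} P. Pankka, \emph{Quasiregular curves}, Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 975--990.

\bibitem{PP} P. Pankka and J. Pim, \emph{Nodal resolution of quasiregular curves via bubble trees}, arXiv:2510.02927.

\bibitem{Ric} S. Rickman, \emph{Quasiregular mappings}, Springer-Verlag, Berlin, 1993.

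\bibitem{Win} J. Winkelmann, \emph{On Brody and entire curves}, Bull. Soc. Math. France \textbf{135} (2007), 25--46.

\bibitem{Zal} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
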